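\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F_2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\eps}{\varepsilon}

\title{Bordered Floer homology and sheaves on real Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Khovanov-type invariants of a braid come from Schubert-constructible sheaves on complex Grassmannians. We obtain a parallel description on the Heegaard Floer side, using real Grassmannians and a twist by the first Pontryagin class. For any number of strands, the bordered Floer algebra of the double-branched cover of a disk has an integral lift which, over $\R$, is quasi-isomorphic to the twisted Ext algebra of the costandard sheaves. As a consequence, the Floer groups of every braid have integral lifts computed over $\R$ by the twisted de Rham cohomology of explicit finite-dimensional spaces.
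\end{abstract}
\maketitle

\section{Introduction}

Khovanov homology belongs to representation theory and Heegaard Floer homology to symplectic geometry. The two are linked by the spectral sequence of Ozsv\'ath and Szab\'o \cite{OS}, which runs from the Khovanov homology of a link to the Floer homology of its double-branched cover. Auroux, Grigsby and Wehrli \cite{AGW} looked for the origin of this relationship at the level of braids. They filtered the one-strand bordered Floer algebra and bimodules, and recovered those of Khovanov and Seidel \cite{KS} as the associated graded objects.

On the Khovanov side there is a geometric description for every number $k$ of strands. By work of Braden \cite{Br} and Stroppel \cite{St}, the relevant algebras describe Schubert-constructible sheaves on $\Gr_k(\mathbb C^n)$. The purpose of this paper is to give a description of the same kind on the Floer side. Two changes are needed. One replaces the complex points of the Grassmannian by the real points, and one twists by the first Pontryagin class of the tautological bundle.

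More precisely, we compare two dg categories whose objects are the $k$-element subsets of $\{1,\dots,n\}$.
\begin{enumerate}
\item On the sheaf side, we show that morphisms between costandard sheaves on $\Gr_k(\R^n)$ are chains on explicit subsets $K(S,T)\subset O(k)$, composed by matrix multiplication. The class $p_1\in H^4(BO(k))$ is represented by the Cartan $3$-form $\eta$ on $O(k)$ together with a $2$-form on $O(k)^2$. These forms deform the differential and the product, giving a category $\cC$.
\item On the Floer side, let $\Sigma$ be the double cover of the disk branched at $n$ points. We put signs into the $k$-strand bordered algebra of $\Sigma$ \cite{LOT1,Za,A1}, giving a category $\cA$ over $\Z$.
\end{enumerate}
Both depend on a parameter $t$, and a subscript $1$ means that we set $t=1$.

\begin{theorem}\label{thm:alg}
For all $n$ and $k$, the reduction $\cA_1\otimes\F$ is the $k$-strand bordered Floer algebra of $\Sigma$, and $\cA_1\otimes\R$ is quasi-isomorphic to $\cC_1$ as a $\Z/2$-graded dg category.
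\end{theorem}

The consequence for braids can be stated without categories. Let $r_i(\theta)$ be the rotation with block $\left(\begin{smallmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{smallmatrix}\right)$ in coordinates $i,i+1$. For a $k$-element subset $S$, let $K_S$ be the space of $n\times k$ matrices with orthonormal columns, indexed by $S$ in increasing order, such that column $s$ vanishes above row $s$ and is nonnegative in row $s$. Let $\iota_S\in K_S$ be the matrix of coordinate vectors. Put $J_+=[0,\pi]$ and $J_-=(-\pi,0)$. For a braid word $\beta=\sigma_{i_1}^{\delta_1}\cdots\sigma_{i_\ell}^{\delta_\ell}$, set
\[
r_\beta(\theta)=r_{i_1}(\theta_1)\cdots r_{i_\ell}(\theta_\ell),\qquad J_\beta=J_{\delta_1}\times\dots\times J_{\delta_\ell},
\]
\[
Z_\beta(S,T)=\{(\theta,g)\in J_\beta\times O(k)\ :\ r_\beta(\theta)\,\iota_T\,g\in K_S\}.
\]
We write $H_c(Z_\beta(S,T);\eta)$ for the compactly supported cohomology of $d+\eta\wedge$ on this space.

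Let $D_S\subset\operatorname{Sym}^k\Sigma$ be the product of the standard arcs indexed by $S$, and let $\hat\beta$ be the lift of $\beta$ to $\Sigma$. The Floer groups $HF(D_S,\hat\beta D_T)$ are taken over $\F$. In Auroux's interpretation \cite{A1,A2}, they make up the homology of the $k$-strand bimodule of $\hat\beta$ from \cite{LOT2}.

\begin{theorem}\label{thm:braid}
For every braid word $\beta$ and all $S,T$, there is a finitely generated $\Z/2$-graded complex $M$ of free abelian groups with
\[
H_*(M\otimes\F)\cong HF(D_S,\hat\beta D_T),\qquad H_*(M\otimes\R)\cong H_c(Z_\beta(S,T);\eta)^\vee .
\]
There is also a spectral sequence from $H_c^*(Z_\beta(S,T);\F)^\vee$ to $HF(D_S,\hat\beta D_T)$. In particular,
\[
\dim H_c(Z_\beta(S,T);\eta)\ \le\ \dim HF(D_S,\hat\beta D_T)\ \le\ \dim H^*_c(Z_\beta(S,T);\F),
\]
and the first inequality is an equality exactly when $H_*(M)$ has no $2$-torsion.
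\end{theorem}

The case $k=1$ already shows why real points appear. The filtration of \cite{AGW} comes from a model interpolating between $H^*(S^1)$ and $H^*(S^0)$. Both algebras are specializations of $\Z[O(1)]=\Z[x]/(x^2-2x)$: the first in characteristic two, and the second in any other characteristic. The twist is invisible when $k=1$. It changes the product when $k=2$ and the homology when $k\ge3$.

We should be clear about what is not proved. Our signs are defined combinatorially, and we do not compare them with orientations of moduli spaces. For braids we identify modules, not bimodules, and we do not treat closed links. The spectral sequence in Theorem \ref{thm:braid} has the shape conjectured in \cite{AGW}, but for $k>1$ we do not identify its first page with the corresponding object for the complex Grassmannian.

Several earlier ideas enter. Eberhardt, Naisse and Wilbert \cite{ENW} passed from complex to real points to obtain odd arc algebras from Springer fibers. The Schubert stratification of real Grassmannians is studied in \cite{BT}, and the Bruhat cells of orthogonal groups in \cite{GS,PS}. That twisting convolution by $\eta$ produces Clifford algebras is due to Alekseev and Meinrenken \cite{AM}. Our signs extend those of Khovanov's odd nilCoxeter algebra \cite{Kh}, and we cut strand diagrams horizontally as Douglas and Manolescu do \cite{DM}. To our knowledge, no relation between bordered Floer algebras and real Grassmannians has been observed before.

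The paper is organized as follows. Section \ref{sec:prelim} collects algebraic preliminaries. Sections \ref{sec:sheaves} and \ref{sec:floer} construct $\cC$ and $\cA$. Section \ref{sec:alg} proves Theorem \ref{thm:alg}, and Section \ref{sec:braids} proves Theorem \ref{thm:braid}. Section \ref{sec:ex} gives an example showing the effect of the twist.

\section{Algebraic preliminaries}\label{sec:prelim}

Gradings are homological, $t$ has degree $2$, and morphisms compose from right to left. Setting $t=1$ amounts to inverting $t$ and reducing the grading modulo $2$, so it preserves quasi-isomorphisms.

\begin{lemma}\label{lem:nak}
A map between bounded-below complexes of free graded $\R[t]$-modules is a quasi-isomorphism if it is one modulo $t$.
\end{lemma}

\begin{proof}
The homology of its cone is bounded below, and $t$ acts invertibly on it.
\end{proof}

Fix $i$. For each $(k-1)$-element set $U$ containing neither $i$ nor $i+1$, write $T^-=U\cup\{i\}$ and $T^+=U\cup\{i+1\}$.

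\begin{definition}\label{def:mut}
Let $\mathcal B$ be a dg category over a commutative ring, with the $k$-element subsets as objects and with perfect morphism complexes. We define perfect right modules $X^\beta_T$ by induction on the word $\beta$, starting from $X^{\emptyset}_T=\mathcal B(-,T)$. With $V=\hom(X^\beta_{T^-},X^\beta_{T^+})$, put
\begin{align*}
X^{\beta\sigma_i}_{T^-}&=X^\beta_{T^+},& X^{\beta\sigma_i}_{T^+}&=\Cone(X^\beta_{T^-}\to V^\vee\otimes X^\beta_{T^+}),\\
X^{\beta\sigma_i^{-1}}_{T^+}&=X^\beta_{T^-},& X^{\beta\sigma_i^{-1}}_{T^-}&=\Cone(V\otimes X^\beta_{T^-}\to X^\beta_{T^+}),
\end{align*}
using coevaluation and evaluation. If $T$ contains both or neither of $i,i+1$, the module is unchanged.
\end{definition}

These are the usual mutations. We consider each $X^\beta_T$ only up to shift. The construction commutes with base change and with quasi-isomorphisms of $\mathcal B$. If the morphism complexes of $\mathcal B$ are free of finite rank, we carry it out in twisted complexes, and then each $X^\beta_T(S)$ is free of finite rank.

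\begin{lemma}\label{lem:mut}
Suppose that autoequivalences $\Phi_i^{\pm}$ of the category of perfect modules satisfy $\Phi_i^\pm X^\emptyset_T\simeq X_T^{\sigma_i^{\pm1}}$ for all $T$. Then $\Phi_{i_1}^{\delta_1}\cdots\Phi_{i_\ell}^{\delta_\ell}X^\emptyset_T\simeq X^\beta_T$.
\end{lemma}

\begin{proof}
Autoequivalences commute with mutations, so this follows by induction on $\ell$.
\end{proof}

\section{Grassmannian algebras}\label{sec:sheaves}

\subsection{Sheaves and matrices}
Let $B$ denote the contractible group of lower triangular matrices with positive diagonal, of whatever size is needed. The Schubert cells of $\Gr=\Gr_k(\R^n)$ are the $B$-orbits of the coordinate subspaces $\R^S$. A \emph{constructible} complex is a bounded complex of sheaves whose cohomology is constant and of finite rank on each cell. The costandard sheaf $\nabla_S$ is the derived direct image of the constant sheaf on the cell of $S$. We write $F_T$ for the stalk of $F$ at $\R^T$.

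Define
\[
K(S,T)=\{g\in O(k):\iota_Tg\in K_S\}.
\]
If rows are indexed by $T$ and columns by $S$, the conditions are that $g_{us}=0$ for $u<s$, and $g_{ss}\ge0$ for $s\in S\cap T$. It follows that $K_T\cdot K(S,T)\subset K_S$. Hence the spaces $K(S,T)$ are the morphism spaces of a topological category $\cK$.

\begin{proposition}\label{prop:sheaf}
Over any field $\Lambda$, the assignment $S\mapsto\nabla_S$ identifies perfect modules over the singular chain category $C_*(\cK;\Lambda)$ with constructible complexes on $\Gr$.
\end{proposition}

\begin{proof}
Let $\pi_S:K_S\to\Gr$ send a matrix to its image. By \cite[\S6]{MS}, $K_S$ is a closed ball and $\pi_S$ maps its interior homeomorphically onto the cell of $S$. The constant sheaf on a closed ball is the derived direct image of the constant sheaf on its interior. Thus $\nabla_S=R\pi_{S*}\Lambda$, and $(\nabla_S)_T=C^*(K(S,T))$ by proper base change.

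Represent $\nabla_S$ by the sheafification of $W\mapsto C^*(\pi_S^{-1}W)$. Multiplication $K_T\times K(S,T)\to K_S$ is a map over $\Gr$. Pullback followed by slant product therefore defines a dg functor $S\mapsto\nabla_S$. For constructible $F$, adjunction and contractibility of the cell show that taking stalks gives
\begin{equation}\label{eq:stalk}
R\hom(F,\nabla_T)\simeq F_T^\vee .
\end{equation}
Under this identification our functor is the evaluation map $C_*(K(S,T))\to C^*(K(S,T))^\vee$, which is a quasi-isomorphism. Finally, the $\nabla_S$ generate, by induction on the support.
\end{proof}

\subsection{Cells}
We use the Bruhat decomposition of $O(k)$ in the following form \cite{GS,PS}. The sets $O(k)\cap B\nu B$, with $\nu$ a signed permutation matrix, are the cells of a CW structure. If $s_{i_1}\cdots s_{i_d}$ is a reduced word and $\eps$ is a diagonal sign matrix, then $r_{i_1}(\theta_1)\cdots r_{i_d}(\theta_d)\eps$ parametrizes one of these cells diffeomorphically as $\theta$ ranges over $(0,\pi)^d$. The $d$-skeleton consists of the products of at most $d$ rotations $r_i(\theta)$ and a sign matrix. In particular, multiplication is cellular.

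Let $\eps_i$ change the sign of coordinate $i$, and let $\gamma_i$ be the oriented arc $r_i([0,\pi])$. Since $r_i(\theta)\eps_i=\eps_{i+1}r_i(\pi-\theta)$, the cellular chains satisfy
\begin{equation}\label{eq:cell}
\partial\gamma_i=\eps_i\eps_{i+1}-1,\qquad \gamma_i\eps_i=-\eps_{i+1}\gamma_i,\qquad \gamma_i\eps_{i+1}=-\eps_i\gamma_i,\qquad\gamma_i^2=0 .
\end{equation}
Chains in disjoint sets of coordinates commute in the graded sense. We also have $\gamma_i\gamma_{i+1}\gamma_i=\gamma_{i+1}\gamma_i\gamma_{i+1}$. Indeed, the two sides parametrize the same cell, and by \eqref{eq:cell} they have the same nonzero boundary.

Call a bijection $\phi:S\to T$ \emph{upward} if $\phi(s)\ge s$ for all $s$. Its strand from $s$ is \emph{horizontal} if $\phi(s)=s$, and \emph{moving} otherwise. We also regard $\phi$ as a permutation of $\{1,\dots,k\}$.

The conditions defining $K(S,T)$ are invariant under $B\times B$, so $K(S,T)$ is a subcomplex. In a reduced word for an upward $\phi$, a horizontal strand passes from index $i+1$ to index $i$ at each of its crossings. The rotation $r_i(\pi/2)$ does this with a positive sign. Consequently:

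\begin{lemma}\label{lem:cells}
The cells of $K(S,T)$ are the $\gamma_\phi\eps$, where $\phi$ is upward, $\gamma_\phi$ is the product along a chosen reduced word, and $\eps$ is a sign matrix which is $+1$ on the horizontal strands.\qed
\end{lemma}

\subsection{Layers}
For $0\le j\le n$, let $p_j=|T\cap[1,j]|$ and $q_j=|S\cap[1,j]|$. The \emph{multiplicity} $m_j=q_j-p_j$ counts the strands passing between $j$ and $j+1$. Multiplicities add under composition. They are all nonnegative when $K(S,T)$ is nonempty, as we now assume.

For an interval $I$ of indices, let $O(I)\subset O(k)$ be the corresponding block. Put $G_j=O((p_j,q_j])$. Put $L_j=O((p_{j-1},q_j])$ if $j\notin S\cap T$. If $j\in S\cap T$, let $L_j$ be the subset of this block on which the top right entry is nonnegative. In either case $G_jL_jG_{j-1}=L_j$.

\begin{lemma}\label{lem:layers}
Multiplication $\mu:P=L_n\times\dots\times L_1\to K(S,T)$ is a principal bundle of compact manifolds with corners. Its group is $G=\prod G_j$, where $h\in G_j$ acts by $(g_{j+1},g_j)\mapsto(g_{j+1}h^{-1},hg_j)$.
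\end{lemma}

\begin{proof}
With indices in $\{1,\dots,k\}$, the conditions on $g\in K(S,T)$ are that $g_{ab}=0$ whenever $a\le p_j$ and $b>q_j$, and that $g_{p_jq_j}\ge0$ for $j\in S\cap T$. The factors $g_1,\dots,g_j$ fix the coordinates above $q_j$, and $g_{j+1},\dots,g_n$ fix those up to $p_j$. So the product satisfies the vanishing conditions. For $j\in S\cap T$, its $(p_j,q_j)$ entry is that of $g_j$.

Conversely, factorizations of $g$ correspond, through $h_j=g_j\cdots g_1$, to choices of $h_j\in O([1,q_j])$ whose first $p_j$ rows agree with those of $g$. These choices exist, can locally be made smoothly in $g$, and form a torsor under $G_j$.
\end{proof}

\subsection{The twist}
Let $m:O(k)^2\to O(k)$ be multiplication, and put
\[
\eta=\frac{2}{3\pi^2}\tr\big((g^{-1}dg)^3\big),\qquad \omega(g,h)=-\frac2{\pi^2}\tr(g^{-1}dg\wedge dh\,h^{-1}).
\]
The Maurer--Cartan equations give $d\eta=0$ and
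\begin{equation}\label{eq:cocycle}
m^*\eta=\eta(g)+\eta(h)+d\omega,\qquad \omega(g,h)+\omega(gh,l)=\omega(h,l)+\omega(g,hl).
\end{equation}
The pair $(\eta,\omega)$ is a nonzero multiple of the Bott--Shulman representative of $p_1$ \cite{BSS}.

By a current on a compact manifold with corners we mean a continuous functional on its smooth forms.

\begin{definition}
Let $\cC(S,T)$ be the space of currents on $K(S,T)$, tensored with $\R[t]$. Its differential and composition are
\[
\langle\partial a,\alpha\rangle=\langle a,d\alpha+t\eta\wedge\alpha\rangle,\qquad
\langle a*b,\alpha\rangle=\langle a\times b,e^{t\omega}\wedge m^*\alpha\rangle .
\]
\end{definition}

The identities \eqref{eq:cocycle} are the Leibniz rule and associativity, so $\cC$ is a dg category. We use the same formulas for currents on $L_j$ and $G_j$. Since $\omega$ vanishes on pairs of matrices in disjoint blocks, currents in disjoint blocks still commute in the graded sense.

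The proof of Proposition \ref{prop:sheaf} applies equally to currents acting on germs of forms along $K_S$. Thus perfect $\cC/t$-modules are the constructible complexes over $\R$. It is in this sense that $\cC$-modules are sheaves twisted by $p_1$.

\begin{lemma}\label{lem:acycC}
If some $m_j\ge3$, then $\cC_1(S,T)$ is acyclic.
\end{lemma}

\begin{proof}
By de Rham's theorem and Lemma \ref{lem:nak}, its homology is dual to the cohomology of $d+\eta$ on $K(S,T)$. Lemma \ref{lem:layers} writes this space as $P'\times_{G_j}P''$, with $G_j$ acting freely on both factors. So it fibers over $P'/G_j\times G_j\backslash P''$, with fibers of the form $g'G_jg''$. By bi-invariance, $\eta$ restricts on each fiber to the Cartan form of $O(m_j)$.

For $m\ge3$, the ring $H^*(SO(m);\R)$ is an exterior algebra in which $[\eta]$ can be taken as a generator. Multiplication by $[\eta]$ is therefore exact, and the twisted cohomology of the fiber vanishes. The lemma follows by Mayer--Vietoris over a finite good cover of the base.
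\end{proof}

\section{Bordered Floer algebras and modules}\label{sec:floer}

\subsection{The signed strands algebra}
A \emph{coloring} is an element $c=(c_1,\dots,c_k)$ of $\{\pm1\}^k$. Let $e_{ij}$ be the indicator function of the condition $c_i=c_j$, and put $e_i=e_{i,i+1}$. Let $H_k$ be the $\Z[t]$-algebra generated by the ring of integer-valued functions $f$ of the coloring, in degree $0$, and by $\psi_1,\dots,\psi_{k-1}$, in degree $1$, with relations
\begin{gather*}
\psi_if=(s_if)\psi_i,\qquad \psi_i\psi_j=-\psi_j\psi_i\quad(|i-j|>1),\\
\psi_i\psi_{i+1}\psi_i=\psi_{i+1}\psi_i\psi_{i+1},\qquad \psi_i^2=t(1-e_i).
\end{gather*}
Choose a reduced word for each permutation $w$, and let $\psi_w$ be the corresponding product. Let $1_c$ be the indicator function of $c$.

\begin{lemma}\label{lem:H}
The elements $\psi_w1_c$ form a $\Z[t]$-basis of $H_k$. The formulas $\partial f=0$ and $\partial\psi_i=e_i$ define a differential.
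\end{lemma}

\begin{proof}
The relations show that these elements span. Schur's double cover of the symmetric group \cite{Sc} gives a ring, free of rank $k!$, generated by elements $\tau_i$ that square to $1$, satisfy the braid relation, and anticommute when $|i-j|>1$. Form its crossed product with the functions of the coloring, and adjoin variables $u,v$. The elements $\psi_i=\tau_i(ue_i+v(1-e_i))$ satisfy our relations, except that $\psi_i^2=u^2e_i+v^2(1-e_i)$. The $\psi_w1_c$ are a basis of a $\Z[u^2,v^2]$-subalgebra. Setting $u^2=0$ and $v^2=t$ proves independence.

For the differential, only the braid relation needs comment. We have
\begin{equation}\label{eq:dbraid}
\partial(\psi_1\psi_2\psi_1)=\psi_2\psi_1e_2+\psi_1\psi_2e_1-t(1-e_1)e_{13}.
\end{equation}
The formula for $\partial(\psi_2\psi_1\psi_2)$ is the same, because $(1-e_1)e_{13}=(1-e_2)e_{13}$.
\end{proof}

The proof also evaluates any colored word. It vanishes if two strands of equal color cross more than once. Otherwise it equals $\pm t^d\psi_w1_c$, with the sign and $d$ independent of $c$.

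\begin{definition}
Let $\cA(S,T)\subset H_k$ be the $\Z[t]$-span of the $\psi_\phi f$, where $\phi:S\to T$ is upward and $f$ depends only on the colors of the moving strands.
\end{definition}

These spaces are closed under products and under $\partial$. To see this, it suffices to check that a strand which remains horizontal is never crossed twice by another strand. For a product, this holds because strands only move upward. Resolving a crossing between the strands from $a<b$ produces two moving strands. It creates a double crossing with the strand from $s$ only if $a<s<b$ and $\phi(b)<\phi(s)<\phi(a)$. In that case $\phi(s)>s$.

Now $\cA_1\otimes\F$ has a basis of upward diagrams whose moving strands are colored and whose horizontal strands are summed over both colors. Draw the two colors on separate intervals. The product is then concatenation, the differential resolves one crossing, and diagrams with a double crossing are set to zero. This is the definition of the strands algebra of the arc diagram in \cite[\S4]{AGW}, denoted $\cA_{1/2}$ in \cite[\S3.1]{A1}. The first assertion of Theorem \ref{thm:alg} follows.

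\subsection{Layers}
Let $E_j\subset H_k$ be the copy of $H_{m_j}$ on the indices $(p_j,q_j]$. If $j\notin S\cap T$, let $A_j$ be the analogous subalgebra on $(p_{j-1},q_j]$. If $j\in S\cap T$, let $A_j$ be the span of those $\psi_wf$ in this subalgebra for which $f$ is independent of the last color whenever $w$ takes the last index to the first. By the argument just given, $A_j$ is a dg $(E_j,E_{j-1})$-bimodule.

\begin{lemma}\label{lem:cut}
Multiplication gives an isomorphism
\[
A_n\otimes_{E_{n-1}}\cdots\otimes_{E_1}A_1\cong\cA(S,T).
\]
If some $m_j\ge3$, then $\cA_1(S,T)$ is acyclic.
\end{lemma}

\begin{proof}
Each $A_j$ is a free left $E_j$-module. If $j\notin T$, it has basis $1$. If $j\in T$, it has basis $\psi_{p_j}\psi_{p_j+1}\cdots\psi_{b-1}f$ for $p_j\le b\le q_j$. Here $f$ specifies the color $c_b$, except that $f=1$ when $j\in S$ and $b=q_j$.

Choosing one basis element in each layer thus chooses, for each $j\in T$ in turn, an unused source $s\le j$, together with a color if $s<j$. The resulting word is reduced. So multiplication takes a basis to a basis, up to signs.

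Suppose $m_j\ge3$ and $t=1$, and number the indices of $E_j$ from $1$. The elements $e_1$ and $(1-e_1)e_2$ are boundaries, and so is $(1-e_1)(1-e_2)$ by \eqref{eq:dbraid}. Hence $1$ is a boundary in $E_j$, and the right module $A_n\otimes\dots\otimes A_{j+1}$ is contractible. The left module $A_j\otimes\dots\otimes A_1$ has a finite filtration with free subquotients, given by the degrees of its basis elements. Their tensor product is therefore acyclic.
\end{proof}

\subsection{The modules of a braid}
Let $\alpha_1,\dots,\alpha_n\subset\Sigma$ be the lifts of the standard arcs from the boundary of the disk to the branch points, so that $D_S=\prod_{s\in S}\alpha_s$. We work in Auroux's Fukaya category of $\operatorname{Sym}^k\Sigma$, with two marked points on $\partial\Sigma$ as in \cite[\S4]{AGW}. We need two results about it. First, the full subcategory on the $D_S$ is the strands algebra, with no higher products (\cite[Theorem 1.1]{A1}, \cite[\S3.2]{A2}). Second, if one arc is slid over another, the three arcs involved form an exact triangle after multiplication by any $k-1$ arcs disjoint from them \cite[Lemma 5.2]{A1}.

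Our convention is that $\sigma_i$ is the half twist whose lift takes $\alpha_i$ to $\alpha_{i+1}$.

\begin{lemma}\label{lem:floer}
Over $\cA_1\otimes\F$, the homology of $X^\beta_T(S)$ is $HF(D_S,\hat\beta D_T)$.
\end{lemma}

\begin{proof}
The map $\hat\sigma_i$ fixes $D_T$ if $T$ contains neither $i$ nor $i+1$, and it takes $D_{T^-}$ to $D_{T^+}$. The arc $\alpha'=\hat\sigma_i\alpha_{i+1}$ is obtained by sliding both ends of $\alpha_i$ over $\alpha_{i+1}$. Hence $\hat\sigma_iD_{T^+}$ lies in the subcategory generated by $D_{T^\pm}$, and it agrees with $D_{T^-}$ modulo $D_{T^+}$. It has no morphisms to $D_{T^+}$, since $D_{T^+}$ has none to $D_{T^-}$. These properties characterize the mutation.

If $T$ contains both $i$ and $i+1$, slide $\alpha_i$ over a parallel copy of $\alpha_{i+1}$. The third term of each triangle contains two parallel arcs. Such an object is zero, since its identity is the boundary of their crossing. Thus $\hat\sigma_iD_T\simeq D_T$.

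The argument for $\hat\sigma_i^{-1}$ is symmetric, and Lemma \ref{lem:mut} applies.
\end{proof}

\section{A quasi-isomorphism between the algebras}\label{sec:alg}

In this section $\cA$, $A_j$ and $E_j$ have real coefficients. We construct dg functors $\cC\to\cQ\leftarrow\cA$. Call a pair $(S,T)$ \emph{thin} if all its multiplicities lie in $\{0,1,2\}$, and set $\cQ(S,T)=0$ for all other pairs. By Lemmas \ref{lem:acycC} and \ref{lem:cut}, only thin pairs matter at $t=1$.

For a thin pair, the identity component $G_j^0$ is a point or a circle. We will obtain $\cQ$ by averaging over these circles.

\subsection{The local model}
Let $Q_j$ be the complex of twisted currents on $L_j$, modulo those that annihilate all $G_j^0\times G_{j-1}^0$-invariant forms. Consider the assignment
\begin{equation}\label{eq:assign}
c_i\mapsto(-1)^i\eps_i,\qquad \psi_i\mapsto-\tfrac12\gamma_i .
\end{equation}
The twist does not affect the first three formulas of \eqref{eq:cell}. Since $e_i=\frac12(1+c_ic_{i+1})$, the assignment respects the differential, the relations $\psi_if=(s_if)\psi_i$, and anticommutation. The other two relations hold after averaging, as we now show.

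\begin{lemma}\label{lem:two}
The assignment \eqref{eq:assign} defines a dg algebra map from $H_2\otimes\R$ to the dual of the $SO(2)$-invariant forms on $O(2)$.
\end{lemma}

\begin{proof}
In this quotient $\eps_1\eps_2=r_1(\pi)$ equals $1$, so $e_1$ maps to zero. On pairs $(r_1(x),r_1(y))$ we have $\omega=\frac4{\pi^2}dx\wedge dy$, whose integral over $[0,\pi]^2$ is $4$. The two-dimensional part of $\gamma_1*\gamma_1$ vanishes. Thus $\gamma_1*\gamma_1=4t$, as required.
\end{proof}

\begin{lemma}\label{lem:three}
Let $L=\{g\in O(3):g_{13}\ge0\}$. The currents $\gamma_1*\gamma_2*\gamma_1$ and $\gamma_2*\gamma_1*\gamma_2$ agree on all forms on $L$ that are invariant under left multiplication by the $r_2(\theta)$ and right multiplication by the $r_1(\theta)$.
\end{lemma}

\begin{proof}
Each current pulls a form back to $[0,\pi]^3$, multiplies it by $1+t\Omega$, and integrates. Here $\Omega=\omega(g_1,g_2)+\omega(g_1g_2,g_3)$. Let $\xi_i=r_i'(0)$. For $\{a,b\}=\{1,2\}$ we have
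\[
\tr(\xi_a\xi_b)=0,\qquad \tr\big(r_b(-\theta)\xi_ar_b(\theta)\xi_a\big)=-2\cos\theta .
\]
So $\Omega=\frac4{\pi^2}\cos\theta_2\,d\theta_1\wedge d\theta_3$ for both words. The terms without $t$ agree by the cellular braid relation.

It remains to test the coefficient of $t$ on an invariant $1$-form $\alpha$. Write $A\,dx+B\,dy$ for the pullback of $\alpha$ under $(x,y)\mapsto r_1(x)r_2(y)$. By invariance we may integrate out $\theta_3$ in the first word and $\theta_1$ in the second. The required identity becomes
\begin{equation}\label{eq:int}
\int_{[0,\pi]^2}B\cos y\,dx\,dy=\int_{[0,\pi]^2}A\cos x\,dx\,dy .
\end{equation}
Put $u=g_{13}$. By Euler angles, the torus acts simply transitively on each level set $u<1$ in $L\cap SO(3)$. On this locus, an invariant $1$-form is a combination of
\[
du,\qquad \tr(\xi_2\,dg\,g^{-1}),\qquad \tr(\xi_1\,g^{-1}dg),
\]
with coefficients that are functions of $u$. The function $u$ pulls back to $\sin x\sin y$. The last two forms pull back to $-2\cos x\,dy$ and $-2\cos y\,dx$.

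For $h(u)\,du$, the two sides of \eqref{eq:int} are exchanged by $x\leftrightarrow y$. For the other two forms, one side is zero and the other is a multiple of $\int h(u)\cos x\cos y\,dx\,dy$. This vanishes by the symmetry $x\mapsto\pi-x$.
\end{proof}

\begin{lemma}\label{lem:local}
For a thin pair, applying \eqref{eq:assign} to reduced words defines a map of dg $(E_j,E_{j-1})$-bimodules $\lambda_j:A_j\to Q_j$.
\end{lemma}

\begin{proof}
The form $\omega(g,h)$ is invariant under $(g,h)\mapsto(agb^{-1},bhc)$. It follows that currents on $G_j$ and $G_{j-1}$ act on $Q_j$ through their values on invariant forms. So $Q_j$ is a dg bimodule, by Lemma \ref{lem:two}.

If $j\notin S\cap T$, the block has size at most $2$ and equals $G_j$ or $G_{j-1}$. Then $\lambda_j$ is an algebra map, again by Lemma \ref{lem:two}. If $j\in S\cap T$ and $m_j\le1$, then $\lambda_j$ is the inclusion of the cellular chains.

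In the remaining case, number the block $1,2,3$. The bimodule $A_j$ is the direct sum of $E_j\otimes_{\R[t,c_2]}E_{j-1}$ and $\psi_1\psi_2E_{j-1}$. It is therefore generated by $1$ and $y=\psi_1\psi_2$, with relations
\[
c_2\cdot1=1\cdot c_2,\qquad c_2y=yc_1,\qquad c_3y=yc_2,\qquad \psi_2y=y\psi_1 .
\]
The first three hold for currents, and the last holds in $Q_j$ by Lemma \ref{lem:three}. The differential is respected on both generators by the Leibniz rule.
\end{proof}

\subsection{Averaging}
Let $(S,T)$ be thin, and let $\mu:P\to K(S,T)$ be as in Lemma \ref{lem:layers}. For a form $\alpha$ on $K(S,T)$ with coefficients in $\R[t]$, put
\[
\widetilde\alpha=e^{t\Omega}\wedge\mu^*\alpha,\qquad \Omega=\sum_j\omega(g_n\cdots g_{j+1},g_j).
\]
Then $\langle a_n*\dots*a_1,\alpha\rangle=\langle a_n\times\dots\times a_1,\widetilde\alpha\rangle$. By \eqref{eq:cocycle}, $\Omega$ can be computed from any bracketing of $g_n\cdots g_1$.

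Let the torus $\Theta=\prod G_j^0$ act on $P$ by $g_j\mapsto z_jg_j$. Call $\alpha$ \emph{invariant} if $\widetilde\alpha$ is $\Theta$-invariant. Define $\cQ(S,T)$ to be $\cC(S,T)$ modulo the annihilator of the invariant forms.

\begin{lemma}\label{lem:avg}
The composition of $\cC$ descends to $\cQ$. For thin pairs, $\cC(S,T)\to\cQ(S,T)$ is a split surjection and a quasi-isomorphism.
\end{lemma}

\begin{proof}
Bracket $g_{j+1}g_j$ first. This writes $\Omega$ as $\omega(g_{j+1},g_j)$ plus a form that is basic for $G_j$. Hence $\Omega$ is $G$-invariant. Moreover, if $v$ is the vertical vector field of $\xi\in\operatorname{Lie}G_j$, then
\[
\iota_v\Omega=\tfrac2{\pi^2}\tr\big(\xi(g_{j+1}^{-1}dg_{j+1}+dg_j\,g_j^{-1})\big).
\]
A form $\zeta$ on $P$ equals some $\widetilde\alpha$ exactly when $e^{-t\Omega}\zeta$ is basic. This means that $\zeta$ is $G$-invariant and $\iota_v\zeta=t\,\iota_v\Omega\wedge\zeta$ for all such $v$.

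Since $G_j^0$ is abelian, both $v$ and $\iota_v\Omega$ are $\Theta$-invariant. The action of $G$ normalizes that of $\Theta$. So averaging over $\Theta$ preserves these conditions. It also commutes with $d+t\sum_j\eta(g_j)$. It therefore induces a continuous chain projector $\Pi$ onto the invariant forms on $K(S,T)$.

Modulo $t$, the projector $\Pi$ is ordinary averaging for an action of the connected group $\Theta$ on the finite cover $P/G^0$ of $K(S,T)$. It is thus the identity on cohomology. Transposing and applying Lemma \ref{lem:nak} proves the second assertion.

For the first, consider $S\to T\to U$. We may assume that $(S,U)$ is thin, in which case both factors are thin. Write $g_j$ and $g_j'$ for their layers. If $i<j$, the blocks of $g_i'$ and $g_j$ are disjoint. Hence
\begin{equation}\label{eq:shuffle}
(g_n'\cdots g_1')(g_n\cdots g_1)=(g_n'g_n)\cdots(g_1'g_1),
\end{equation}
and this reordering does not change $\Omega$. Let $\alpha$ be invariant on $K(S,U)$. Its twisted pullback to the product of the two spaces $P$ is
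\[
e^{t\sum_j\omega(g_j',g_j)}\wedge\widetilde\alpha(g_n'g_n,\dots,g_1'g_1).
\]
We must show that this is invariant under both tori. If one factor has multiplicity $2$ at $j$, the other has multiplicity $0$, so the circle in question is also the circle of the composite. Invariance under $g_j'\mapsto zg_j'$ is then immediate. Invariance under $g_j\mapsto zg_j$ follows because $z$ and $g_j'$ lie in disjoint blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Let $(S,T)$ be thin. If $\alpha$ is invariant, then $\widetilde\alpha$ is invariant under both $G$ and $\Theta$. It is therefore invariant under $G_j^0\times G_{j-1}^0$ acting on the single factor $L_j$. So the class of $a_n*\dots*a_1$ in $\cQ(S,T)$ depends only on the classes of the $a_j$ in $Q_j$. Lemmas \ref{lem:cut} and \ref{lem:local} now give a chain map
\[
\lambda:\cA(S,T)\to\cQ(S,T),\qquad a_n\cdots a_1\mapsto\lambda_n(a_n)*\dots*\lambda_1(a_1).
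\]

We check that $\lambda$ respects composition. The reordering \eqref{eq:shuffle} holds, with the same Koszul signs, in $H_k$ and for currents. So it suffices to treat one layer $j$ of a thin composite $S\to T\to U$.
\begin{itemize}
\item If $j\notin S\cap U$, the map $\lambda_j$ of the composite is an algebra map.
\item If $j\in S\cap U$ and $j\notin T$, the two layers lie in disjoint blocks.
\item If $j\in S\cap T\cap U$, then either one layer consists of scalars, or both have multiplicity $1$. In the latter case the product contains at most one $\psi_1$, followed by at most one $\psi_2$.
\end{itemize}
In the last two cases a product of reduced words is reduced, so there is nothing further to check. Thus $\lambda$ is a dg functor.

Modulo $t$, Lemma \ref{lem:cells} identifies $\cA(S,T)$ with the real cellular chains of $K(S,T)$. The map $\lambda$ becomes their inclusion into currents, followed by the projection to $\cQ/t$. So $\lambda$ is a quasi-isomorphism on thin pairs, by Lemmas \ref{lem:nak} and \ref{lem:avg}. On all other pairs, both $\cA_1$ and $\cC_1$ are acyclic. Hence $\cA_1\to\cQ_1\leftarrow\cC_1$ are quasi-isomorphisms.
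\end{proof}

\section{The Floer groups of a braid}\label{sec:braids}

We identify the modules of Definition \ref{def:mut} geometrically, first without the twist and then with it.

\subsection{Untwisted coefficients}
Let $a:J_\beta\times\Gr\to\Gr$ be the map $(\theta,W)\mapsto r_\beta(\theta)W$, and put $R_\beta F=R\mathrm{pr}_!\,a^*F$. Then $R_{\beta\beta'}=R_{\beta'}R_\beta$, and base change gives
\begin{equation}\label{eq:Z}
(R_\beta\nabla_S)_T=R\Gamma_c(Z_\beta(S,T);\Lambda).
\end{equation}

\begin{proposition}\label{prop:untw}
Over any field $\Lambda$, the functor $R_\beta$ is an autoequivalence of the constructible complexes, and $R_\beta^{-1}\nabla_T\simeq X^\beta_T$. In particular, over $C_*(\cK;\Lambda)$ the homology of $X^\beta_T(S)$ is $H_c^*(Z_\beta(S,T);\Lambda)^\vee$.
\end{proposition}

\begin{proof}
The set $Br_i(J_\pm)\cong B\times J_\pm$ is a union of $B$-double cosets. So $R_{\sigma_i^{\pm1}}$ preserves $B$-equivariance, and hence constructibility. The convolution of the constant sheaves on $[0,\pi]$ and $(-\pi,0)$ is a shifted skyscraper sheaf at $0$, because $[0,\pi]\cap(x,x+\pi)$ is empty or half-open when $x\ne0$. Therefore $R_{\sigma_i}$ and $R_{\sigma_i^{-1}}$ are inverse up to shift.

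Consider the loop $\vartheta\mapsto r_i(\vartheta)\R^T$, of period $\pi$. It is constant unless $T=T^\pm$. In that case it passes once through the point $\R^{T^+}$ and otherwise lies in the cell of $T^-$. Its two sides give two maps $F_{T^+}\to F_{T^-}$. By \eqref{eq:stalk}, these correspond to the two points of $K(T^-,T^+)$, which form a basis of $R\hom(\nabla_{T^-},\nabla_{T^+})$. Up to shifts we find
\begin{align*}
(R_{\sigma_i}F)_{T^-}&=F_{T^+},&(R_{\sigma_i}F)_{T^+}&=\Cone(F_{T^+}^{\oplus2}\to F_{T^-}),\\
(R_{\sigma_i^{-1}}F)_{T^+}&=F_{T^-},&(R_{\sigma_i^{-1}}F)_{T^-}&=\Cone(F_{T^+}\to F_{T^-}^{\oplus2}).
\end{align*}
After dualizing, these are the formulas of Definition \ref{def:mut}. Now apply Lemma \ref{lem:mut} and \eqref{eq:Z}.
\end{proof}

\subsection{Twisted coefficients}
The space $Z=Z_\beta(S,T)$ may be singular. We write $\Omega_c(Z)$ for the compactly supported sections over $Z$ of the sheaf of forms on $\R^\ell\times O(k)$. This complex of germs computes $H_c^*(Z;\R)$. By definition, $H_c(Z;\eta)$ is its cohomology for the differential $d+\eta\wedge$.

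Put $Y^\beta_T(S)=\Omega_c(Z_\beta(S,T))^\vee\otimes\R[t]$. Right multiplication gives maps
\[
Z_\beta(S',T)\times K(S,S')\to Z_\beta(S,T).
\]
Pull a form back, multiply it by $e^{t\omega}$, and pair it with a current in the second variable. The transpose of this operation makes $Y^\beta_T$ a right dg $\cC$-module.

\begin{proposition}\label{prop:tw}
Over $\cC$, we have $Y^\beta_T\simeq X^\beta_T$ up to shift.
\end{proposition}

\begin{proof}
We use induction on the word. Since $Z_\emptyset(S,T)=K(S,T)$, the natural map $\cC(-,T)\to Y^\emptyset_T$ is a quasi-isomorphism by Lemma \ref{lem:nak}.

Assume the statement for $\beta$, and fix $i$ and $T$. For an interval or point $J$, let $Y_J$ be the module built in the same way from the spaces
\[
\{(\theta,\vartheta,g)\in J_\beta\times J\times O(k):r_\beta(\theta)r_i(\vartheta)\iota_Tg\in K_S\}.
\]
Thus $Y_{J_\pm}=Y_T^{\beta\sigma_i^{\pm1}}$. We use three facts.
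\begin{enumerate}
\item If $r_i(\vartheta)\iota_T=\iota_{T'}\eps$ for a sign matrix $\eps$, then $Y_{\{\vartheta\}}\cong Y^\beta_{T'}$, by $g\mapsto\eps g$.
\item Splitting a closed interval at a point gives a Mayer--Vietoris triangle. For an open interval, $Y_J$ is the quotient of $Y_{\bar J}$ by the modules of the two endpoints. Both statements follow from softness of the sheaves of forms.
\item By base change, $Y_J/t$ is the restriction to the $\nabla_S$ of the functor $F\mapsto R\Gamma_c(J,R_\beta F)^\vee$, where $J$ maps to $\Gr$ by $\vartheta\mapsto r_i(\vartheta)\R^T$.
\end{enumerate}

Suppose first that the loop is constant. By (3) and Lemma \ref{lem:nak}, the inclusion of any point in a closed interval induces a quasi-isomorphism. So $Y_{J_\pm}\simeq Y^\beta_T$ up to shift.

Now let $T=T^\pm$. If a closed interval $J$ contains exactly one point $\vartheta$ over $\R^{T^+}$, then $Y_{\{\vartheta\}}\to Y_J$ is a quasi-isomorphism, for the same reason. The two halves of $\bar J_\pm$ therefore give two morphisms $Y^\beta_{T^-}\to Y^\beta_{T^+}$ in the derived category. By (1) and (2), up to shifts,
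\begin{align*}
Y^{\beta\sigma_i}_{T^-}&\simeq Y^\beta_{T^+},&Y^{\beta\sigma_i}_{T^+}&\simeq\Cone\big(Y^\beta_{T^-}\to(Y^\beta_{T^+})^{\oplus2}\big),\\
Y^{\beta\sigma_i^{-1}}_{T^+}&\simeq Y^\beta_{T^-},&Y^{\beta\sigma_i^{-1}}_{T^-}&\simeq\Cone\big((Y^\beta_{T^-})^{\oplus2}\to Y^\beta_{T^+}\big).
\end{align*}

It remains to show that the two morphisms give a quasi-isomorphism from $\R[t]^2$ to $R\hom(Y^\beta_{T^-},Y^\beta_{T^+})$. The modules are perfect by induction, so this complex commutes with reduction modulo $t$. By (3), the reductions of the two morphisms are the images under $R_\beta^{-1}$ of the basis used in Proposition \ref{prop:untw}. Lemma \ref{lem:nak} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:braid}]
Let $M$ be $X^\beta_T(S)$, formed over $\cA_1$. Its homology modulo $2$ is given by Lemma \ref{lem:floer}. Its real homology is given by Theorem \ref{thm:alg} and Proposition \ref{prop:tw}. The universal coefficient theorem gives the first inequality and the criterion for equality.

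For the spectral sequence, let $\rho_i$ be the indicator function of $c_i=1$. In $\cA_1\otimes\F[w^{\pm1}]$, put $x_i=w\rho_i$, $\chi_i=w^2\psi_i$ and $\partial'=w^{-1}\partial$. Then
\[
x_i^2=wx_i,\qquad \chi_i^2=w^3(x_i+x_{i+1}),\qquad \partial'\chi_i=w+x_i+x_{i+1}.
\]
Take the products of the $\chi_\phi$, for upward $\phi$, with square-free monomials in the $x_i$ of the moving strands. These form an $\F[w]$-basis of a dg category $\mathcal B$, graded by the power of $w$. At $w=1$ it is the strands algebra.

At $w=0$, the substitution $x_i\mapsto1+\eps_i$, $\chi_i\mapsto\gamma_i\eps_i$ identifies $\mathcal B$ with the mod $2$ cellular chains of $\cK$. This follows from \eqref{eq:cell} and Lemma \ref{lem:cells}. Note that the extra factor $\eps_i$ sits on the strand whose index increases at the crossing, and this strand is always moving.

Since multiplication is cellular, this category is quasi-isomorphic to $C_*(\cK;\F)$. Indeed, the singular $d$-chains in the $d$-skeleton with boundary in the $(d-1)$-skeleton form a dg subcategory, which maps quasi-isomorphically to both.

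Now form $X^\beta_T(S)$ over $\mathcal B$. This is a finite graded complex of free $\F[w]$-modules, or equivalently a filtered complex. Its total homology is $HF(D_S,\hat\beta D_T)$. By Proposition \ref{prop:untw}, its associated graded homology is $H^*_c(Z_\beta(S,T);\F)^\vee$, as an ungraded vector space.
\end{proof}

When $k=1$, the category $\mathcal B$ is the Rees algebra of the filtration in \cite[Theorem 5.1]{AGW}. Hence the algebra $B^{Kh}$ of that paper is, after forgetting gradings, the mod $2$ Ext algebra of the costandard sheaves on $\R P^{n-1}$.

\section{An Example}\label{sec:ex}

Take the trivial braid, with $S=\{1,\dots,k\}$ and $T=\{k+1,\dots,2k\}$. Then $Z_\beta(S,T)=O(k)$ and $\cA(S,T)=H_k$. The dimensions are as follows.
\[
\begin{array}{c|ccc}
 &k=1&k=2&k\ge3\\\hline
H^*(O(k);\F)&2&4&2^k\\
H^*(O(k);\R)&2&4&2^{1+\lfloor k/2\rfloor}\\
H(O(k);\eta)&2&4&0\\
HF(D_S,D_T)&2&4&0
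\end{array}
\]
Thus the twist cannot be omitted from Theorem \ref{thm:braid} when $k\ge3$, and the spectral sequence there need not collapse.

When $k=2$ the form $\eta$ vanishes, so the lower bound in Theorem \ref{thm:braid} is an ordinary sum of Betti numbers. The twist still matters in Theorem \ref{thm:alg}. Consider $\{1,2\}\to\{3,4\}\to\{5,6\}$, where all three morphism spaces are $O(2)$. Without the twist, a product of two odd classes lies in $H_2(O(2))=0$. In the bordered algebra, two strands on different intervals may exchange order twice, and the resulting product is nonzero in homology. By Lemma \ref{lem:two}, this product is given by the integral of $\omega$ over a square.

\end{document}
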